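\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\textbf{One-dimensional diffusion limits for multi-server queues: from critical load to overload, and in the steady state}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a queue with any number of servers and a general service time distribution behaves like a one-dimensional diffusion on time scales much longer than a service time. The traffic intensity may range from the critical window, where the diffusion is reflected at zero, to fixed overload. Service times need only a finite variance. The result extends the Ornstein--Uhlenbeck limits of He for overloaded queues, and it includes the nondegenerate slowdown regime.

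We also prove steady-state limits. If the service time distribution is spread out, the stationary queue length of the $\mbox{GI}/\mbox{GI}/n+\mbox{M}$ queue approaches a truncated Gaussian or exponential law as the relaxation time of the diffusion grows. The convergence is uniform in the number of servers, the arrival rate, and the abandonment rate. In particular, Kingman's exponential limit holds whenever $\sqrt n(1-\rho)\to0$. An example shows that the steady-state approximation can fail for deterministic service times.
\end{abstract}

\section{Introduction}

A $\mbox{GI}/\mbox{GI}/n+\mbox{M}$ queue has $n$ identical servers and one waiting line of unlimited capacity. Arrivals form a renewal process. Service times are independent and identically distributed (iid) with distribution $F$, and service is given in order of arrival without unforced idling. A customer leaves if an exponential patience time runs out before service begins. We take the mean service time as the unit of time.

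\citet{He13} studied this queue when it is overloaded and the mean patience time $\gamma$ is long. After centering, and scaling by $\sqrt{n\gamma}$ in space and $\gamma$ in time, the queue length converges to an Ornstein--Uhlenbeck (OU) process that depends on $F$ only through its variance. \citet{He20} obtained the corresponding limit for the virtual waiting time with general patience times. These many-server theorems have three restrictions. First, the traffic intensity is fixed above one, so that idleness can be ignored. Second, $F$ must have a third moment and be regular at the origin, and the servers must start in equilibrium. Third, the theorems concern finite time intervals, so the steady-state formulas drawn from them rest on an unproved interchange of limits.

We address all three. Theorems~\ref{thm:queue} and~\ref{thm:wait} give process limits for every load from the critical window upward and for every $F$ with finite variance, with no relation imposed between $n$ and $\gamma$. Theorems~\ref{thm:steady} and~\ref{thm:steady-wait} give steady-state limits when $F$ is \emph{spread out}, that is, when some convolution power of $F$ has a nonzero absolutely continuous component. Theorem~\ref{thm:example} shows that this hypothesis cannot be dropped. The Gaussian steady-state formula of \citet{He13} is false for some interarrival and service distributions that satisfy the assumptions of that paper.

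The critical case includes the nondegenerate slowdown regime, in which the spare capacity is of the order of one server. For exponential service times this regime was analyzed by \citet{Atar12} and \citet{AS11}. A two-moment limit is the natural expectation for general $F$ (compare the latter paper), but we know of no earlier proof. When time is not rescaled, many-server limits retain the whole service time distribution; see \citet{Reed09}, \citet{DHT10}, and \citet{ACL18}.

Steady-state diffusion approximations with abandonment have been justified for one server \citep{LWY20}, for exponential service times \citep{GHM14}, and for phase-type service times in the Halfin--Whitt regime \citep{DDG14}. \citet{KR12} treated general service times on the fluid scale. Without abandonment, \citet{Kol74} proved Kingman's exponential limit for fixed $n$. For growing $n$, \citet{LG25} and \citet{Hong25} proved upper bounds of the correct order $1/(1-\rho)$. Theorem~\ref{thm:steady} identifies the limit for all loads heavier than those of \citet{HW81}.

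We use two methods. For the process limits, we compare the queue with a system whose servers never idle. Such a system appears in \citet{He13}, and \citet{GG13} used one to obtain upper bounds. The new step is a matching lower bound, which shows that delay caused by idleness is passed on to essentially all later customers. For the steady state, we start from the infinite-server representation of \citet{Reed09}. We show that a suitable moving average of the queue length solves a one-dimensional reflection problem up to a negligible error.

Section~\ref{sec:model} describes the diffusion model, Section~\ref{sec:limits} states the limit theorems, and Section~\ref{sec:example} gives the counterexample. The process limits are proved in Section~\ref{sec:process} and the steady-state limits in Section~\ref{sec:steady}. Section~\ref{sec:future} lists open questions. The appendix treats superpositions of renewal processes.

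\subsection*{Notation}

The distribution $F$ on $\R_+$ is fixed, with mean one and variance $c_S^2<\infty$. Put $\bar F=1-F$, $F_e(t)=\int_0^t\bar F(u)\dd u$, and $\bar F_e=1-F_e$. Then $F_e$ has a finite mean, $\bar F(u)=o(u^{-2})$, and $\bar F_e(u)=o(u^{-1})$. We identify distribution functions with measures and write $F*f(t)=\int f(t-u)F(\mathrm du)$. The renewal function $U=\sum_{k\ge0}F^{*k}$ vanishes on $(-\infty,0)$ and gives mass at most $U(\ell)$ to an interval of length $\ell$. It satisfies $t\le U(t)\le t+1+c_S^2$ for $t\ge0$ \citep{Lorden70}.

We write $\Rightarrow$ for convergence in distribution, in the Skorohod topology for processes. A sequence of processes is \emph{C-tight} if it is tight and all its limit points are continuous. The reflection map is $\Phi(f)(t)=f(t)+\sup_{s\le t}f(s)^-$. The constant $C$ may change from line to line but does not depend on the system.

\section{Diffusion model and performance formulas}\label{sec:model}

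Let $\St$ be $\R$ or $\R_+$, and let $b:\St\to\R$ be continuous and nonincreasing. Consider
\begin{equation}\label{eq:sde}
x(t)=x(0)+M(t)+\int_0^tb(x(u))\dd u+I(t).
\end{equation}
If $\St=\R$, then $I=0$. If $\St=\R_+$, then $x\ge0$, and $I$ starts at zero, is nondecreasing, and increases only when $x=0$. For each continuous $M$ with $M(0)=0$ there is a unique solution, and it depends continuously on the data. The distance between two solutions with the same $M$ is nonincreasing.

When $M$ is a driftless Brownian motion with variance $\omega^2$, independent of $x(0)$, we call $x$ the \emph{diffusion on $\St$ with drift $b$ and variance $\omega^2$}. We call $b$ \emph{confining} if it takes a negative value and, when $\St=\R$, also a positive value. If $b$ is confining and $\omega>0$, the diffusion is ergodic, with stationary density proportional to $\exp(2\omega^{-2}\int_0^xb)$.

For a queue with arrival rate $\lambda$ and individual abandonment rate $\alpha\ge0$, we model the number of waiting customers by the diffusion on $\R_+$ with drift $\lambda-n-\alpha x$ and variance $\lambda c_A^2+nc_S^2+(\lambda-n)^+$. Here $c_A^2$ is the squared coefficient of variation of the interarrival times. Assuming $\lambda<n$ when $\alpha=0$, the stationary law is
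\begin{equation}\label{eq:pi}
\pi(\mathrm dx)\ \propto\ \exp\Big(\frac{2(\lambda-n)x-\alpha x^2}{\lambda c_A^2+nc_S^2+(\lambda-n)^+}\Big)\dd x,\qquad x\ge0.
\end{equation}
The relaxation time of the model is of the order of
\begin{equation}\label{eq:relax}
\gamma=\Big(\alpha+\frac{((n-\lambda)^+)^2}{n}\Big)^{-1}.
\end{equation}
In fixed overload, $\gamma$ is the mean patience time and \eqref{eq:pi} is asymptotically the Gaussian law of \citet{He13}. For $\alpha=0$ it is an exponential law.

\section{Limit theorems}\label{sec:limits}

\subsection{Process limits}

We consider a sequence of queues and suppress its index. Each queue has a time scale $\gamma$ and a space scale $\sigma=\sqrt{n\gamma}$. The number of servers may vary arbitrarily. Let $E(t)$ count the arrivals in $(0,t]$, which need not form a renewal process. Assume that
\begin{equation}\label{eq:basic}
\gamma\to\infty,\qquad \frac\lambda n\to\rho\in[1,\infty),\qquad
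\tilde E(t)=\frac{E(\gamma t)-\lambda\gamma t}{\sigma}\Rightarrow\hat E(t),
\end{equation}
where $\hat E$ is a driftless Brownian motion with variance $\rho c_A^2$. Estimates written with $o_P$ or $O_P$ hold uniformly over unscaled times up to $\gamma T$, scaled times up to $T$, and customer indices up to $n\gamma T$, for every fixed $T$.

Let $r_j\ge0$ be the time at which server $j$ first becomes available. The subsequent service times, in the order in which they start, are $v_1,v_2,\dots$. The initial state, the arrival process, these service times, and the patience times are mutually independent. We call $r=(r_1,\dots,r_n)$ \emph{balanced} if
\begin{equation}\label{eq:balanced}
m_r(t):=\sum_{j=1}^nU(t-r_j)=nt+o_P(\sigma),\qquad t\ge0.
\end{equation}
By Theorem~\ref{thm:fclt} below, servers that start in equilibrium are balanced.

In the first theorem, patience times are exponential with rate $\alpha\ge0$, the $r_j$ are the initial residual service times, and $Q(t)$ is the number of waiting customers.

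\begin{theorem}\label{thm:queue}
Assume \eqref{eq:basic}, that $r$ is balanced, and that $\alpha\gamma\to\hat\alpha\in[0,\infty)$. Consider either of the following cases.
\begin{enumerate}
\item[(i)] $(\lambda-n)\gamma/\sigma\to\beta\in\R$. Put $q=0$, $\St=\R_+$, and $b(x)=\beta-\hat\alpha x$.
\item[(ii)] $(\lambda-n)\gamma/\sigma\to\infty$ and $\hat\alpha>0$. Put $q=(\lambda-n)/\alpha$, $\St=\R$, and $b(x)=-\hat\alpha x$.
\end{enumerate}
Let $\tilde Q(t)=(Q(\gamma t)-q)/\sigma$. If $\tilde Q(0)$ converges in distribution, then $\tilde Q$ converges in distribution to the diffusion on $\St$ with drift $b$ and variance $\rho c_A^2+c_S^2+\rho-1$.
\end{theorem}

Case (ii) contains Theorem~1 of \citet{He13}. Case (i) with $\gamma=n$ is the nondegenerate slowdown regime.

In the second theorem, a patience time is at least $x$ with probability $\bar\Theta(x)$, where $\bar\Theta$ may depend on the system. Now $r_j$ is the time at which server $j$ finishes all its work for customers present at time zero. The virtual waiting time $V$ thus has $V(0)=\min_jr_j$. Choose a centering $w$ such that either $w=0$, in which case $\St=\R_+$, or $nw/\sigma\to\infty$, in which case $\St=\R$. Assume that for a continuous function $b$,
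\begin{equation}\label{eq:drift}
b_\sigma(x):=\sigma\Big(\frac\lambda n\bar\Theta\Big(w+\frac{\sigma x}n\Big)-1\Big)\to b(x)\quad\text{locally uniformly on }\St.
\end{equation}

\begin{theorem}\label{thm:wait}
Assume \eqref{eq:basic} and \eqref{eq:drift}, and that $r-V(0)$ is balanced. Let $\tilde V(t)=n(V(\gamma t)-w)/\sigma$. If $\tilde V(0)$ converges in distribution, then $\tilde V$ converges in distribution to the diffusion on $\St$ with drift $b$ and variance $(c_A^2+\rho c_S^2+\rho-1)/\rho$.
\end{theorem}

Suppose that $\lambda/n=\rho>1$ and $\bar\Theta(x)=\bar\Theta_0(x/\gamma)$, where $\bar\Theta_0$ is differentiable at a point $\bar w>0$ with $\bar\Theta_0(\bar w)=1/\rho$. Then $w=\gamma\bar w$ gives $b(x)=\rho\bar\Theta_0'(\bar w)x$, which is the OU limit of \citet{He20}. The initial condition of that paper meets our requirement by Lemma~\ref{lem:saturated}. Condition \eqref{eq:drift} also allows the hazard rate scaling of \citet{RW08}.

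Both proofs use a result on renewal processes. Suppose that server $j$ starts a service at $r_j$ and never idles afterwards. We call this the \emph{saturated system}, and let $B(t)$ count the services it starts in $[0,t]$. Given $r$, the process $B$ is a superposition of $n$ independent delayed renewal processes, and its mean is $m_r$.

\begin{theorem}\label{thm:fclt}
\textup{(a)} There is a function $\epsilon$, depending only on $F$ and vanishing at infinity, such that for all $n$, all deterministic $r$, and all $\Gamma\ge1$,
\[
\E\sup_{t\le\Gamma}\Big|\sum_{k=1}^{B(t)}v_k-m_r(t)\Big|\le\epsilon(\Gamma)\sqrt{n\Gamma}.
\]
\textup{(b)} Let $\gamma\to\infty$. If $r$ is balanced, then $(B(\gamma t)-n\gamma t)/\sigma$ converges in distribution to a driftless Brownian motion with variance $c_S^2$. For deterministic $r$ the converse holds.

\noindent\textup{(c)} If $\gamma\to\infty$ and the $r_j$ are iid with distribution $F_e$, then $r$ is balanced.
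\end{theorem}

\subsection{Steady-state limits}

A \emph{stationary version} of a queue is a time-stationary realization on $\R$ in which each interarrival, patience, and service time is independent of the history preceding it. One exists in each case below, because the workload vector at arrival epochs is a tight Feller chain. The theorems apply to every stationary version.

\begin{theorem}\label{thm:steady}
Let $F$ be spread out. Let the interarrival times be distributed as $u/\lambda$, where $u$ has a fixed distribution with mean one and variance $c_A^2<\infty$. Define $\pi$ and $\gamma$ by \eqref{eq:pi} and \eqref{eq:relax}. Then the stationary queue length of the $\mbox{GI}/\mbox{GI}/n+\mbox{M}$ queue satisfies
\[
\sup_{x\ge0}\big|\PP[Q(\infty)\le x]-\pi([0,x])\big|\to0\quad\text{as }\gamma\to\infty,
\]
uniformly over all $n\ge1$, $\lambda>0$, and $\alpha\ge0$ such that $\alpha>0$ or $\lambda<n$.
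\end{theorem}

For $\alpha=0$, it follows that $(1-\lambda/n)Q(\infty)$ converges to an exponential variable with mean $(c_A^2+c_S^2)/2$ whenever $\sqrt n(1-\lambda/n)\to0$. This range is optimal. If $\sqrt n(1-\lambda/n)$ stays away from zero, then so does $\PP[Q(\infty)=0]$ in the $\mbox{M}/\mbox{M}/n$ queue \citep{HW81}.

With Poisson arrivals we can also treat general patience times.

\begin{theorem}\label{thm:steady-wait}
Let $F$ be spread out and let the arrivals be Poisson. Assume \eqref{eq:basic} and \eqref{eq:drift} with $b$ confining. Suppose that the patience distributions have finite means and are absolutely continuous, with hazard rates at most $C/\gamma$. Then $n(V(\infty)-w)/\sigma$ converges in distribution to the law on $\St$ with density proportional to $\exp\big(\frac2{1+c_S^2}\int_0^xb\big)$.
\end{theorem}

\section{An example with deterministic service times}\label{sec:example}

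\citet{LW11} found that an overloaded queue with deterministic service times can retain, for a long time, a periodic pattern set by its initial state. In the following example, rare gaps between arrivals keep recreating such a pattern, so that it dominates the steady state.

\begin{theorem}\label{thm:example}
Let all service times equal one, and let $\lambda=2n$, $\alpha=n^{-1/2}$, and $q=n^{3/2}$. There are a distribution of $u$ with all moments finite and a sequence $n\to\infty$ along which $(Q(\infty)-q)/n$ does not converge to zero in probability. In particular, $(Q(\infty)-q)/\sqrt{n\gamma}$ is not tight, and the conclusion of Theorem~\ref{thm:steady} fails.
\end{theorem}

\begin{proof}
Put $n_m=2^{12^m}$ and $\PP[u=n_m^3]=\exp(-n_m^{1/4})$ for $m\ge2$. Place the remaining mass at the point of $(1/2,1)$ that makes the mean one. In the system with $n=n_m$, call an interarrival time \emph{long} if $u\ge n^3$. All other interarrival times have $u\le n^{1/4}$. Let $s_0$ be the end of the last long interarrival time completed before time zero. The following statements hold with probability tending to one.

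First, the interarrival time covering zero is not long, and the number of arrivals in $[s_0,0]$ lies between $n^2$ and $\exp(2n^{1/4})$.

Second, the system is empty just before $s_0$. A customer stays at most one unit longer than the patience time. Given the arrivals, the probability that anyone remains is therefore at most $\sum_{i\ge0}\exp(-\alpha(n^2/2-1+i/(4n)))\to0$.

Third, every subinterval of $[s_0,0]$ of length $0.6$ contains more than $n$ arrivals with patience time above one. By Hoeffding's inequality, a block of $\lceil1.1n\rceil+1$ consecutive interarrival times has probability $O(e^{-\sqrt n/C})$ of containing no long one and yet lasting more than $0.58$. The probability that at most $n$ of $\lceil1.1n\rceil$ consecutive customers have patience above one is $O(e^{-n/C})$. A union bound over $\exp(2n^{1/4})$ blocks gives the claim.

On these events no server is idle at any $t\in[s_0+0.6,0]$. Otherwise nobody would be waiting at $t$, and more than $n$ customers who arrived in $[t-0.6,t]$ would be in service. Hence all services started in $[s_0,0]$ start in $[s_0,s_0+0.6]+\mathbb Z$. If we divide $(-1,0]$ into five equal intervals, one of them contains no service start.

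Suppose that $Q(\infty)=q+o_P(n)$. On each of the five intervals, $Q$ changes by $o_P(n)$ and there are $0.4n+o_P(n)$ arrivals. There are at most $0.2n+o_P(n)$ abandonments, because $Q\le q+O_P(n)$ on $[-1,0]$. Each interval therefore contains at least $0.2n-o_P(n)$ service starts, a contradiction. Finally, $\sqrt{n\gamma}=n^{3/4}=o(n)$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:queue} and~\ref{thm:wait}}\label{sec:process}

We collect two facts about the saturated system, use them to compare the queue with a single-server queue, and then identify the limits. Let $\G_k$ be generated by the initial state, the arrival process, the patience times, and $v_1,\dots,v_k$. Put
\[
S(x)=\sum_{k\le x}(1-v_k),\qquad \tilde S(t)=S(n\gamma t)/\sigma.
\]
By Donsker's theorem, $\tilde S$ converges to a Brownian motion with variance $c_S^2$. Note that $k-S(k)=v_1+\dots+v_k$ is nondecreasing in $k$.

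\subsection{The saturated system}

Let $t_k$ be the $k$th starting time in the saturated system, with $t_0=0$. Let $r^k$ be the vector of times at which the servers become available once $k$ services have been assigned. Thus $t_{k+1}=\min r^k$.

\begin{lemma}\label{lem:saturated}
If $r$ is balanced, then
\begin{equation}\label{eq:tk}
nt_k=k-S(k)+o_P(\sigma).
\end{equation}
If in addition $\kappa=O_P(n\gamma)$ is a $(\G_k)$-stopping time and $s\in[t_\kappa,t_{\kappa+1}]$ is $\G_\kappa$-measurable, then $r^\kappa-s$ is balanced.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:fclt}(a), applied conditionally on $r$, gives $B(t)-S(B(t))=nt+o_P(\sigma)$. Since $B(t_k-)<k\le B(t_k)$, we obtain \eqref{eq:tk}. In particular, $\kappa-S(\kappa)=ns+o_P(\sigma)$. Applying the theorem conditionally on $\G_\kappa$ gives
\[
m_{r^\kappa-s}(t)=B(s+t)-S(B(s+t))-(\kappa-S(\kappa))+o_P(\sigma)=nt+o_P(\sigma).\qedhere
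\]
\end{proof}

The next lemma shows that it makes little difference whether servers engaged in very long services are delayed.

\begin{lemma}\label{lem:old}
Let $r$ be balanced. Fix $\delta,C_0>0$ and put $c=C_0\sigma/n$. Then
\[
\sum_{j:\,r_j>\delta\gamma}\big(U(t-r_j)-U(t-c-r_j)\big)=o_P(\sigma).
\]
\end{lemma}

\begin{proof}
Take $T\ge\delta$. Put $h=\delta\gamma$, $f(t)=m_r(t)-nt^+$, and $\eta=\sup_{t\le\gamma T}|f(t)|=o_P(\sigma)$.

Suppose that $c>1$, and let $n'$ be the number of terms in the sum. From $nh-\eta\le m_r(h)\le(n-n')(h+C)$ we get $n'\le(Cn+\eta)/h$. Each term is at most $Cc$, so the sum is $O(\sigma/\gamma+\eta/\sigma)=o_P(\sigma)$.

Suppose that $c\le1$. The function $D(t)=\#\{j:r_j\le t\}$ equals $m_r-F*m_r=nF_e+f-F*f$. Let $(\Sigma_i)$ be an auxiliary random walk from zero with step distribution $F$, and let $\iota$ be the first $i$ with $\Sigma_i\ge t-h$. Taking expectations over this walk and telescoping,
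\begin{align*}
\sum_{j:\,r_j>h}U(t-r_j)&=\E\sum_{i<\iota}\big(D(t-\Sigma_i)-D(h)\big)\\
&=n\int_h^\infty U(t-x)\bar F(x)\dd x+f(t)-\E f(t-\Sigma_\iota)-(f-F*f)(h)\,U((t-h)-).
\end{align*}
Between $t-c$ and $t$, the terms containing $f$ change by at most $(4+2U(1))\eta$. The first term changes by
\[
n\int_0^c\!\!\int(\bar F\one_{(h,\infty)})(t-y-x)\,U(\mathrm dy)\dd x\le ncU(1)\sum_{i\ge0}\bar F(h+i)=o(\sigma).\qedhere
\]
\end{proof}

\subsection{Asymptotic equivalence with a single-server queue}

Let $a_1\le a_2\le\cdots$ be the arrival times of the customers who receive the services $v_1,v_2,\dots$, with $a_k=0$ for initial customers. Each $a_k$ is $\G_{k-1}$-measurable. Put $J(t)=\#\{k:a_k\le t\}$ and $\tilde J(t)=(J(\gamma t)-n\gamma t)/\sigma$.

The starting times $\tau_k$ and availability vectors $z^k$ of the queue obey the recursion of \citet{KW55}. Namely, $z^0=r$, $\tau_k=a_k\vee\min z^{k-1}$, and $z^k$ is obtained by replacing the smallest entry of $z^{k-1}$ by $\tau_k+v_k$. The recursion is monotone when vectors are compared after sorting. Moreover,
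\begin{equation}\label{eq:top}
z^k\text{ consists of the $n$ largest of }r_1,\dots,r_n,\ \tau_1+v_1,\dots,\tau_k+v_k.
\end{equation}
The virtual waiting time is $V(t)=(\min z^{J(t)}-t)^+$. Let $K(t)=\#\{k:\tau_k\le t\}$ and $Y(t)=t_{J(t)+1}-t$.

\begin{proposition}\label{prop:single}
\textup{(a)} On every sample path, $Y\le V\le\Phi(Y)$.

\noindent\textup{(b)} Suppose that $\tilde J$ is C-tight and $r-u_0$ is balanced, where $u_0\ge0$ is $\G_0$-measurable and $u_0=O_P(\sigma/n)$. Put $Z=nu_0/\sigma+\tilde J-\tilde S$. Then $nV(\gamma t)/\sigma=\Phi(Z)(t)+o_P(1)$. If $u_0=0$, then also $J-K=nV+o_P(\sigma)$.
\end{proposition}

\begin{proof}
Put $x_k=(a_k-t_k)^+$ and $d_k=\max_{i\le k}x_i$, with $d_0=0$. Induction gives $r^k\le z^k\le r^k+d_k$ and
\begin{equation}\label{eq:sandwich}
t_k+x_k\le\tau_k\le t_k+d_k.
\end{equation}
Since $-Y$ increases between the times $a_k$, we have $\sup_{s\le t}Y(s)^-=d_{J(t)}\vee(-Y(t))$. Hence $\Phi(Y)=(Y+d_J)^+$, and (a) follows.

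For (b), invert $J$ and use \eqref{eq:tk} to obtain
\begin{equation}\label{eq:xk}
nx_k/\sigma=Z(k/(n\gamma))^-+o_P(1).
\end{equation}
For $k\le J(0)$ both sides are $o_P(1)$, because $Z(0)\ge0$. The main step is to prove that the upper bound in \eqref{eq:sandwich} is sharp:
\begin{equation}\label{eq:sharp}
\tau_k=t_k+d_k+o_P(\sigma/n).
\end{equation}
For this step we may move the time origin to $u_0$, so that $r$ is balanced.

Fix $\delta,C_0>0$ and an integer $l\ge1$. Put $s'=(l-1)\delta\gamma$, $s=l\delta\gamma$, $\kappa=B(s)$, and
\[
c=(C_0\sigma/n)\wedge\min\{x_i:s'<t_i\le s\}.
\]
With probability tending to one, the window $(s',s]$ contains some $t_i$, and hence contains $t_\kappa$. We claim that
\begin{equation}\label{eq:persist}
\tau_k\ge t_k+c-o_P(\sigma/n)\quad\text{for }k>\kappa.
\end{equation}
Form $z'$ from $r^\kappa$ by adding $c$ to the entry of each server that starts a service in $(s',s]$ in the saturated system. By \eqref{eq:top} and \eqref{eq:sandwich}, $z^\kappa\ge z'$. The unchanged entries belong to the servers whose entries in $r^{B(s')}-s'$ exceed $\delta\gamma$. Both this vector and $r^\kappa-s$ are balanced by Lemma~\ref{lem:saturated}. Lemma~\ref{lem:old} therefore gives
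\[
m_{z'}(t)=m_{r^\kappa}(t-c)+o_P(\sigma)=n(t-c-s)^++o_P(\sigma).
\]
Run a saturated system from the $\G_\kappa$-measurable vector $z'$ with service times $v_{\kappa+1},v_{\kappa+2},\dots$. By monotonicity it has started service $k$ by time $\tau_k$, and $\tau_k=O_P(\gamma)$ by \eqref{eq:sandwich}. Theorem~\ref{thm:fclt}(a) yields
\[
v_{\kappa+1}+\dots+v_k\le n(\tau_k-c-s)^++o_P(\sigma).
\]
The left side is $n(t_k-s)+o_P(\sigma)$ by \eqref{eq:tk}. Also $\tau_k-c\ge\tau_\kappa-c\ge t_\kappa=s-o_P(\sigma/n)$, so the positive part may be dropped. This proves \eqref{eq:persist}.

Now fix $T$, and let $\Delta$ be the largest value of $|x_i-x_j|$ over $i,j\le n\gamma T$ with $|t_i-t_j|\le2\delta\gamma$. Given $k\le n\gamma T$, choose $i\le k$ with $x_i=d_k$. If $t_k-t_i\le2\delta\gamma$, then $\tau_k-t_k\ge x_k\ge d_k-\Delta$. Otherwise one of the windows lies inside $[t_i,t_i+2\delta\gamma]$ and ends before $t_k$, and \eqref{eq:persist} applies to it. With probability tending to one, at most $(T+1)/\delta$ windows are involved. In both cases,
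\[
\tau_k-t_k\ge\big((d_k-\Delta)\wedge(C_0\sigma/n)\big)-o_P(\sigma/n).
\]
By \eqref{eq:tk}, \eqref{eq:xk}, and the C-tightness of $Z$, letting $C_0\to\infty$ and $\delta\to0$ proves \eqref{eq:sharp}.

If $J(t)=0$, then $V(t)=\Phi(Y)(t)$. Otherwise $V(t)\ge(\tau_{J(t)}-t)^+$. Since $t_{k+1}-t_k=o_P(\sigma/n)$, part (a) and \eqref{eq:sharp} give $V=\Phi(Y)+o_P(\sigma/n)$. By \eqref{eq:tk}, $nY(\gamma t)/\sigma=Z(t)+o_P(1)$, which proves the first assertion. If $u_0=0$, inverting \eqref{eq:sharp} with the help of \eqref{eq:tk} and \eqref{eq:xk} gives
\[
(K(\gamma t)-n\gamma t)/\sigma=\tilde S(t)-\sup_{s\le t}Z(s)^-+o_P(1).
\]
Subtracting this from $\tilde J$ proves the second assertion.
\end{proof}

\subsection{Limit processes}

\begin{proof}[Proof of Theorem~\ref{thm:queue}]
The number of abandonments can be written as $A(t)=G(\alpha\int_0^tQ)$, where $G$ is a unit-rate Poisson process independent of the initial state, the arrivals, and the service times. Put $M_A=A-\alpha\int_0^\cdot Q$. We have $Q=Q(0)+E-A-K$.

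In case (ii) we follow \citet{He13}. Until the queue first empties, $K=B$ and
\[
\tilde Q(t)=\tilde Q(0)+\tilde E(t)-\frac{B(\gamma t)-n\gamma t}\sigma-\frac{M_A(\gamma t)}\sigma-\alpha\gamma\int_0^t\tilde Q(u)\dd u.
\]
Since $Q\le Q(0)+E=O_P(n\gamma)$, we have $M_A=O_P(\sigma)$. Gronwall's inequality gives $\tilde Q=O_P(1)$ up to the emptying time. As $q/\sigma\to\infty$, that time exceeds $\gamma T$ with probability tending to one. Hence $\sigma^{-2}\alpha\int_0^{\gamma t}Q\to(\rho-1)t$ in probability. Theorem~\ref{thm:fclt}(b), a random time change for $G$, and the continuous mapping theorem complete this case.

In case (i), $\rho=1$. We have $J(0)\le Q(0)$, and the increments of $J$ are at most those of $E$. Proposition~\ref{prop:single}(a) and \eqref{eq:tk} thus give $V=O_P(\sigma/n)$. A customer waiting at $t$ is an initial customer or arrived within the last $\sup_{s\le t}V(s)$ time units, so $Q=O_P(\sigma)$. Hence $M_A=o_P(\sigma)$, and $A(\gamma t)/\sigma=\hat\alpha\int_0^t\tilde Q+o_P(1)$ is C-tight. Because
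\[
A(t)\le Q(0)+E(t)-J(t)\le A(t+V(t)),
\]
we get $J=Q(0)+E-A+o_P(\sigma)$. Thus $\tilde J$ is C-tight and $Q=J-K+o_P(\sigma)$. By Proposition~\ref{prop:single}(b),
\[
\tilde Q=\Phi\Big(\tilde Q(0)+\tilde E-\tilde S+\int_0^\cdot(\beta-\hat\alpha\tilde Q(u))\dd u\Big)+o_P(1).
\]
So $\tilde Q$ is C-tight, and every limit point is the stated diffusion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wait}]
Let $\tilde V_i$ be the centered and scaled waiting time offered to the $i$th arrival. It lies between the values of $\tilde V$ just before and at that arrival. Fix $C_0$, and let $y_i$ be $\tilde V_i$ truncated to $[-C_0,C_0]$. Modify the system so that customer $i$ is served if and only if $\xi_i\le p_i:=\bar\Theta(w+\sigma y_i/n)$, where the $\xi_i$ are iid uniform variables. Proposition~\ref{prop:single} still applies, with the $\xi_i$ in place of the patience times. By \eqref{eq:drift},
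\[
\tilde J(t)=\frac1\sigma\sum_{i\le E(\gamma t)}\big(\one\{\xi_i\le p_i\}-p_i\big)+\frac n\lambda\tilde E(t)+\frac1{\lambda\gamma}\sum_{i\le E(\gamma t)}b_\sigma(y_i).
\]
Since $p_i\to1/\rho$ uniformly, Doob's inequality lets us replace $p_i$ by $1/\rho$ in the first sum with error $o_P(1)$. The first two terms and $\tilde S$ therefore converge jointly to independent Brownian motions, independent of the initial value, with variances $(\rho-1)/\rho$, $c_A^2/\rho$, and $c_S^2$. The last term is C-tight because $b_\sigma(y_i)$ is bounded.

If $\St=\R_+$, Proposition~\ref{prop:single}(b) with $u_0=V(0)$ gives $\tilde V=\Phi(\tilde V(0)+\tilde J-\tilde S)+o_P(1)$. If $\St=\R$, then \eqref{eq:tk} gives
\[
n(Y(\gamma t)-w)/\sigma=\tilde V(0)+\tilde J(t)-\tilde S(t)+o_P(1).
\]
In that case $Y>0$ on $[0,\gamma T]$ with probability tending to one, and then $V=Y$ by Proposition~\ref{prop:single}(a).

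In both cases $\tilde V$ is C-tight. Every limit point solves \eqref{eq:sde} with the argument of $b$ truncated to $[-C_0,C_0]$. The modified and original systems can be coupled to agree until $|\tilde V|$ exceeds $C_0$. Since the solution of \eqref{eq:sde} does not explode, letting $C_0\to\infty$ completes the proof.
\end{proof}

\section{Proofs of Theorems~\ref{thm:steady} and~\ref{thm:steady-wait}}\label{sec:steady}

We prove the two theorems together, along an arbitrary sequence of stationary queues with $\gamma\to\infty$. Put $\Lambda=\lambda\vee n$ for Theorem~\ref{thm:steady} and $\Lambda=n$ for Theorem~\ref{thm:steady-wait}. In this section $\sigma=\sqrt{\Lambda\gamma}$. Let $L(t)$ be the number of idle servers and $I(t)=\int_0^tL$. Counting processes are two-sided and vanish at zero, and $v_1,v_2,\dots$ are the services started after time zero.

We use the following theorem of \citet{Stone66}; see also \citet{Sg02}. If $F$ is spread out with mean one and finite variance, then the signed measure $\nu(\mathrm dt)=U(\mathrm dt)-\mathrm dt$ on $\R_+$ has finite total variation. With $\delta_0$ the unit mass at zero,
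\begin{equation}\label{eq:nu}
\nu*(\delta_0-F)=\delta_0-F_e.
\end{equation}

\subsection{A smoothed system equation}

\begin{lemma}\label{lem:rep}
There are a stationary integrable process $P\ge0$ with $PL=0$, a function $g$ with $g(P(0))\in L^2$, and a process $N$ with stationary increments and $N(0)=0$, such that
\begin{equation}\label{eq:P}
P(t)=P(0)+\int_0^tg(P(u))\dd u-K(t)+N(t).
\end{equation}
The function $g$ is nonincreasing and $(C/\gamma)$-Lipschitz, with $g(0)\ge n-C\sigma/\gamma$. For $t\ge0$,
\begin{equation}\label{eq:N}
\|N(t)\|_2+\E\sup_{0\le s\le t}|N(s)|\le C\sqrt{\Lambda(1+t)}.
\end{equation}
For each fixed $t$, the variables $N(t)^2/\Lambda$ are uniformly integrable.
\end{lemma}

\begin{proof}
For Theorem~\ref{thm:steady}, take $P=Q$, $g(x)=\lambda-\alpha x$, and $N(t)=E(t)-\lambda t-M_A(t)$. If $\alpha=0$, then $M_A=0$, and $\E Q<\infty$ because service times have finite variance \citep{KW56}. If $\alpha>0$, then $Q$ is at most the number of past arrivals whose patience times have not expired. This number has mean $\lambda/\alpha$ and variance at most $C\lambda/\alpha$, so $\|\alpha Q\|_2\le C\Lambda$. Rosenthal's martingale inequality then gives $\E\sup_{0\le s\le t}M_A(s)^4\le C\Lambda^2(1+t)^2$.

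A unit-rate stationary renewal process $E_1$ with finite interarrival variance has $\operatorname{Var}E_1(x)\le Cx$ and $\operatorname{Var}E_1(x)/x\to c_A^2$. With the central limit theorem, this makes the family $(E_1(x)-x)^2/(1+x)$ uniformly integrable. Further, $E_1(x)-x$ differs from a stopped centered random walk by at most the initial delay plus the largest interarrival time begun in $(0,x]$. Doob's inequality and Wald's identity thus give $\E\sup_{0\le y\le x}|E_1(y)-y|\le C\sqrt{1+x}$. This proves the assertions about $N$.

For Theorem~\ref{thm:steady-wait}, we follow the head of the line, as \citet{ACL18} do. The function $t+V(t)$ is nondecreasing. Put
\[
\varphi(s)=\inf\{t:t+V(t)>s\},\qquad\Psi(x)=\lambda\int_0^x\bar\Theta(u)\dd u,\qquad P(s)=\Psi(s-\varphi(s)).
\]
Then $P$ is bounded and $PL=0$. We have $\{-\varphi(0)>x\}\subset\{V(-x)>x\}\subset\{-\varphi(0)\ge x\}$, so by stationarity
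\begin{equation}\label{eq:PV}
P(0)\text{ has the same distribution as }\Psi(V(0)).
\end{equation}
Let $g=\lambda\bar\Theta\circ\Psi^{-1}$, extended by zero beyond the range of $\Psi$. Its derivative is minus the hazard rate at $\Psi^{-1}$. Also $g(0)=\lambda\ge\lambda\bar\Theta(w)\ge n-C\sigma/\gamma$ by \eqref{eq:drift}. Integrating $\mathrm d\Psi(s-t)=\lambda\bar\Theta(s-t)(\mathrm ds-\mathrm dt)$ along the completed graph of $s=t+V(t)$ gives \eqref{eq:P} with
\[
N(s)=K(s)-\int_{\varphi(0)}^{\varphi(s)}\lambda\bar\Theta(V(t))\dd t.
\]
The customers who start service in $(0,s]$ are exactly the served customers who arrive in $(\varphi(0),\varphi(s)]$. Reveal each customer's patience and service times on arrival. In this filtration the served arrivals have intensity $\lambda\bar\Theta(V(t-))$, and the $\varphi(s)$ are stopping times. So $N$ is a time-changed compensated counting process. The Burkholder--Davis--Gundy inequality and \eqref{eq:K} give $\E\sup_{0\le s\le t}N(s)^4\le C\E K(t)^2\le Cn^2(1+t)^2$.
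\end{proof}

As in \citet{Reed09}, the number of busy servers can be written as
\[
n-L(t)=(K-F*K)(t)+H(t),\qquad H(t)=\sum_{\tau_i\le t}\big(\one\{v_i>t-\tau_i\}-\bar F(t-\tau_i)\big).
\]
For fixed $t$, $H(t)$ is a sum of bounded martingale differences. Their conditional variances add up to at most $(K-F*K)(t)=n-L(t)-H(t)$. Hence the rate of $K$ is at most $n$, $\E H^2\le n$, and $\E H^4\le Cn^2$ by Rosenthal's inequality.

Define the moving average $X=F_e*P\ge0$. It is absolutely continuous with derivative $X'=P-F*P$, and \eqref{eq:nu} gives
\begin{equation}\label{eq:PX}
P-X=\nu*X'.
\end{equation}
Convolving \eqref{eq:P} with $\delta_0-F$, we obtain
\begin{equation}\label{eq:ode}
X'=g(X)-n+L+\zeta+\varepsilon,
\end{equation}
where $\zeta=N-F*N+H$ and $\varepsilon=F_e*g(P)-g(X)$. All these processes are stationary.

By Minkowski's inequality, $\|\zeta\|_2\le C\sqrt\Lambda$, and hence $X'\in L^2$. Moreover, $\zeta^2/\Lambda$ is uniformly integrable. For $H$ this follows from its fourth moment. For $N-F*N$ it follows from Lemma~\ref{lem:rep} and dominated convergence, since
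\[
\big\|(|N-F*N|/\sqrt\Lambda-y)^+\big\|_2\le\int\big\|(|N(v)|/\sqrt\Lambda-y)^+\big\|_2F(\mathrm dv).
\]
Finally, \eqref{eq:PX} gives $\|P(t-u)-X(t)\|_2\le(C+u)\|X'\|_2$. As $F_e$ has a finite mean,
\begin{equation}\label{eq:eps}
\|\varepsilon\|_2\le C\|X'\|_2/\gamma.
\end{equation}

\subsection{Approximate reflection and the stationary limit}

Put $W(t)=\int_0^t(\zeta+\varepsilon)$. Equation \eqref{eq:ode} would be a reflection problem driven by $W$ if $XL$ vanished. The next lemma shows that it nearly does.

\begin{lemma}\label{lem:comp}
For large $\gamma$, $\|X'\|_2\le C\sqrt\Lambda$ and $\E L\le C\sigma/\gamma$. For each fixed $T\ge1$,
\begin{equation}\label{eq:Wbound}
\E\sup_{0\le t\le\gamma T}|W(t)|\le(C\sqrt T+o(1))\sigma.
\end{equation}
Furthermore, $\E[XL]=o(\Lambda)$.
\end{lemma}

\begin{proof}
The integrable process $(g(X)-n)X'$ is the derivative of a stationary process, so it has mean zero. Multiplying \eqref{eq:ode} by $X'$ therefore gives $\|X'\|_2\le\|L\|_2+\|\zeta\|_2+\|\varepsilon\|_2$. When $L>0$ we have $P=0$, so $X'\le0$ and $X=-\nu*X'$. By \eqref{eq:ode} and the properties of $g$,
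\begin{equation}\label{eq:L}
L\le|\zeta|+|\varepsilon|+C\big(\sigma+|\nu*X'|\big)/\gamma.
\end{equation}
For large $\gamma$, these two inequalities and \eqref{eq:eps} imply $\|X'\|_2+\|L\|_2\le C\sqrt\Lambda$. Consequently,
\begin{equation}\label{eq:XL}
\E[XL]=-\E[(\nu*X')L]\le C\sqrt\Lambda\,\|L\|_2\le C\Lambda.
\end{equation}

Next we examine $W$. Let $H_0$ be the part of $H$ due to services started by time zero. Then $\E H_0(t)^2\le n\bar F_e(t)$, so $\int_0^{\gamma T}\E|H_0|=o(\sigma)$. The rest of $H$ integrates over $[0,t]$ to $-S(K(t))-\check R(t)$, with $\check R$ as in Lemma~\ref{lem:R} of the appendix. That lemma and \eqref{eq:eps} give
\begin{equation}\label{eq:W}
W(t)=\int\big(N(t-u)-N(-u)\big)F_e(\mathrm du)-S(K(t))+W_0(t),
\end{equation}
where $\E\sup_{0\le t\le\gamma T}|W_0(t)|=o(\sigma)$. Now \eqref{eq:N} and Doob's inequality give \eqref{eq:Wbound}.

Since $X'\ge-C(X+\sigma)/\gamma+L+W'$ and $X(0)\ge0$, we have $X\ge e^{-C}I-\Xi$ on $[0,\gamma]$, where $\Xi=C\sigma+2\sup_{0\le t\le\gamma}|W(t)|$. Integrating against $\mathrm dI$,
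\[
\tfrac12e^{-C}I(\gamma)^2\le\Xi\,I(\gamma)+\int_0^\gamma X(t)L(t)\dd t.
\]
Thus $I(\gamma)\le C\Xi+C(\int_0^\gamma XL)^{1/2}$. By \eqref{eq:Wbound} and \eqref{eq:XL}, $\gamma\E L=\E I(\gamma)\le C\sigma$.

In particular, $L/\sqrt\Lambda\to0$ in probability. By \eqref{eq:L}, $L$ is at most $|\zeta|$ plus a term whose $L^2$ norm is $o(\sqrt\Lambda)$. Uniform integrability then gives $\|L\|_2=o(\sqrt\Lambda)$, and \eqref{eq:XL} yields $\E[XL]=o(\Lambda)$.
\end{proof}

Let $X^*\ge0$ solve the exact reflection problem
\[
X^*(t)=X(0)+\int_0^t(g(X^*(u))-n)\dd u+W(t)+I^*(t).
\]
We compare $X$ with $X^*$ by the device of \citet{Tanaka79}. Since $g$ is nonincreasing, both processes are nonnegative, and $X^*\mathrm dI^*=0$, we have $\mathrm d(X-X^*)^2\le2XL\dd t$. Lemma~\ref{lem:comp} gives
\begin{equation}\label{eq:close}
\E\sup_{0\le t\le\gamma T}|X(t)-X^*(t)|^2=o(\sigma^2).
\end{equation}

\begin{proof}[Proofs of Theorems~\ref{thm:steady} and~\ref{thm:steady-wait}]
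We may pass to subsequences freely.

\emph{Drift.} We choose $q$, with either $q=0$ and $\St=\R_+$ or $q/\sigma\to\infty$ and $\St=\R$, so that
\begin{equation}\label{eq:g}
\gamma\big(g(q+\sigma x)-n\big)/\sigma\to b(x)\quad\text{locally uniformly on }\St,
\end{equation}
with $b$ confining. For Theorem~\ref{thm:steady}, assume that $\alpha\gamma\to\hat\alpha$, $(\lambda-n)\gamma/\sigma\to\beta\in[-1,\infty]$, and $n/\Lambda\to p\in[0,1]$. By \eqref{eq:relax}, $\lambda/\Lambda\to1$ and $\hat\alpha+(\beta^-)^2=1$. The choices of $q$ and $b$ in Theorem~\ref{thm:queue} then have the required properties. For Theorem~\ref{thm:steady-wait}, take $q=\Psi(w)$ and $p=1$. By \eqref{eq:drift},
\begin{equation}\label{eq:Psi}
\big(\Psi(w+\sigma x/n)-q\big)/\sigma\to x\quad\text{locally uniformly},
\end{equation}
which gives \eqref{eq:g}. Also $q\ge\lambda\bar\Theta(w)w=(1+o(1))nw$.

\emph{Tightness.} Put $\tilde X(t)=(X(\gamma t)-q)/\sigma$, define $\tilde X^*$ likewise, and put $\tilde W(t)=W(\gamma t)/\sigma$. By monotonicity there are $C_0,\delta>0$ such that, outside $[-C_0,C_0]$, the scaled drift in \eqref{eq:g} eventually points toward zero with magnitude at least $\delta$. Considering the last visit of $\tilde X^*$ to this interval, if there is one, gives
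\[
|\tilde X^*(T)|\le\big(|\tilde X(0)|-\delta T\big)^++C_0+2\sup_{0\le t\le T}|\tilde W(t)|.
\]
We have $\E|\tilde X(T)|=\E|\tilde X(0)|<\infty$. Hence \eqref{eq:Wbound} and \eqref{eq:close} imply
\[
\limsup\E\big[|\tilde X(0)|\wedge\delta T\big]\le C_0+C\sqrt T.
\]
Dividing by $\delta T$ and letting $T\to\infty$ shows that $\tilde X(0)$ is tight. By \eqref{eq:PX} and Lemma~\ref{lem:comp}, $\|P-X\|_2=o(\sigma)$, so $(P(0)-q)/\sigma$ is tight and has the same limit points.

\emph{Noise.} Let $R(t)$ be the total residual work of the customers in service, so that $\E R(t)\le Cn$. Conservation of work gives $K(t)=nt-I(t)+S(K(t))+R(t)-R(0)$. By Lemma~\ref{lem:comp}, $K(\gamma t)/\sigma^2\to pt$ in probability.

For Theorem~\ref{thm:steady}, tightness and $\|\alpha Q\|_2\le C\Lambda$ give $\alpha Q/\Lambda\to1-p$ in $L^1$. Represent $A$ by a Poisson process $G$ as in Section~\ref{sec:process}. Random time changes show that the scaled versions of $E(t)-\lambda t$, $M_A$, and $S(K)$ converge to independent Brownian motions. Their total variance is $\omega^2=c_A^2+1-p+pc_S^2$, which is positive because $F$ is spread out.

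For Theorem~\ref{thm:steady-wait}, consider the increments $e_1,e_2,\dots$ of the compensator between successive served arrivals, starting from $\varphi(0)$. Each $e_k$ is unit exponential given the past, and $v_k$ is then drawn independently. So $(e_k)$ and $(v_k)$ are independent iid sequences. Moreover, $|N(t)-\sum_{k\le K(t)}(1-e_k)|\le e_{K(t)+1}$. Hence the scaled versions of $N$ and $S(K)$ converge to independent Brownian motions with total variance $\omega^2=1+c_S^2$.

In either case the integral in \eqref{eq:W} equals $N(t)+o_P(\sigma)$. Bounded values of $u$ are handled by C-tightness and stationarity of increments. By \eqref{eq:N}, values $u>y$ contribute at most $C\sigma\sqrt T\bar F_e(y)$ in mean. So $\tilde W$ converges to a Brownian motion $M$ with variance $\omega^2$.

\emph{Identification.} Let $(\xi,M)$ be a limit point of $(\tilde X(0),\tilde W)$. Write $x^y$ for the solution of \eqref{eq:sde} that starts from $y$. By \eqref{eq:close}, \eqref{eq:g}, and stationarity, $x^\xi(T)$ has the law of $\xi$ for every $T$.

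Let $x$ be a stationary diffusion driven by $M$. We claim that almost surely $x^y(T)-x(T)\to0$ for all $y$. By monotonicity it suffices to treat each integer $y$. If $\St=\R_+$, the two solutions merge when the upper one hits zero. If $\St=\R$ and their distance stayed above some $\eta>0$, then $\int_0^\infty|b(x(t)\pm\eta)-b(x(t))|\dd t$ would be finite for one choice of sign. This contradicts the ergodic theorem, because $b$ is not constant. Hence $\xi$ has the stationary law of the diffusion.

Theorem~\ref{thm:steady-wait} now follows from \eqref{eq:PV} and \eqref{eq:Psi}. For Theorem~\ref{thm:steady}, the law $\pi$, centered by $q$ and scaled by $\sigma$, converges to the same limit by \eqref{eq:pi}. That limit has a continuous distribution function, so the convergence is uniform in $x$.
\end{proof}

\section{Future work}\label{sec:future}

Three questions about the steady state remain open. The example of Section~\ref{sec:example} uses both overload and rare long gaps between arrivals, and we do not know whether Theorem~\ref{thm:steady} holds for every $F$ at critical load or with Poisson arrivals. We have not extended Theorem~\ref{thm:steady-wait} to renewal arrivals or unbounded hazard rates. Finally, our theorems give no rate of convergence. Under stronger moment assumptions, it is natural to ask for an error of order $\gamma^{-1/2}$ in Theorem~\ref{thm:steady}, uniformly in $n$.

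\appendix
\section*{Appendix: Proof of Theorem~\ref{thm:fclt}}
\setcounter{section}{1}
\setcounter{equation}{0}

The first lemma applies to every system in this paper, including the saturated and stationary ones. Services $v_1,v_2,\dots$ start at times $0\le\tau_1\le\tau_2\le\cdots$, and $K(t)=\#\{k\ge1:\tau_k\le t\}$. The starting time and the server of each service are determined before its length is drawn. The services given to one server from any fixed time on are therefore iid. So the number $K(\mathcal I)$ of starts in an interval $\mathcal I$ of length $\ell\ge1$ satisfies
\begin{equation}\label{eq:K}
\|K(\mathcal I)\|_2\le Cn\ell.
\end{equation}

\begin{lemma}\label{lem:R}
Let
\[
\check R(t)=\sum_{k=1}^{K(t)}\big((\tau_k+v_k-t)^+-\bar F_e(t-\tau_k)\big).
\]
Then $\E\sup_{0\le t\le\Gamma}|\check R(t)|=o(\sqrt{n\Gamma})$ as $\Gamma\to\infty$, uniformly over $n$ and over all such systems.
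\end{lemma}

\begin{proof}
Put $M_u(t)=\sum_{k=1}^{K(t)}(\one\{v_k>u\}-\bar F(u))$, which is zero for $t<0$. Then
\[
\check R(t)=\int_0^\infty\big(M_u(t)-M_u(t-u)\big)\dd u.
\]
Write $z=\sqrt{n\Gamma}$ and split the integral into three ranges.

The range $u>\Gamma$ contributes the martingale $\sum_{k\le K(t)}((v_k-\Gamma)^+-\bar F_e(\Gamma))$. By Doob's inequality, its expected supremum is at most $Cz\|(v_1-\Gamma)^+\|_2=o(z)$.

The range $z<u\le\Gamma$, if it is not empty, contributes at most $2\E K(\Gamma)\bar F_e(z)=o(z)$ in mean.

For $u\le z\wedge\Gamma$, cover $[0,\Gamma]$ by at most $2\Gamma/\ell$ blocks of length $\ell=u\vee1$. By Rosenthal's martingale inequality and \eqref{eq:K}, the oscillation of $M_u$ over a block has fourth moment at most $C((n\ell\bar F(u))^2+n\ell\bar F(u))$. An interval of length $u$ meets at most two blocks, so
\[
\E\sup_{t\le\Gamma}|M_u(t)-M_u(t-u)|\le C(\Gamma\ell)^{1/4}(n\bar F(u))^{1/2}+Cz^{1/2}\bar F(u)^{1/4}.
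\]
Since $\bar F(u)=o(u^{-2})$, we have $\int_0^\Gamma\ell^{1/4}\bar F(u)^{1/2}\dd u=o(\Gamma^{1/4})$ and $\int_0^z\bar F(u)^{1/4}\dd u=o(z^{1/2})$. This range also contributes $o(z)$.
\end{proof}

The second lemma is a standard maximal inequality; see \citet{Pollard90}.

\begin{lemma}\label{lem:mono}
Let $Z_1,\dots,Z_n$ be independent, nonnegative, nondecreasing, right-continuous processes on $[0,1]$ with $\E Z_j(1)^4\le C$. Then $\E\sup_t|\sum_j(Z_j(t)-\E Z_j(t))|^4\le Cn^2$.
\end{lemma}

\begin{proof}
By symmetrization it suffices to bound $\sum_j\pm Z_j(t)$ with independent random signs. Given the $Z_j$, this process is sub-Gaussian for the distance $|f(t)-f(s)|^{1/2}$, where $f=\sum_jZ_j(1)Z_j$ is nondecreasing. The interval $[0,1]$ is covered by $1+y^{-2}$ sets of diameter $y\sqrt{f(1)}$. Dudley's entropy bound gives a conditional fourth moment of at most $Cf(1)^2$, and $\E f(1)^2\le Cn^2$.
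\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fclt}]
(a) The work started by time $t$ is the work done plus the residual work. Hence
\[
B(t)-S(B(t))=\sum_j(t-r_j)^++\check R(t)+\int_{[0,t]}\bar F_e(t-s)B(\mathrm ds).
\]
The last integral equals $B(t)-F_e*B(t)$. Both $S(B(t))$ and $\check R(t)$ have mean zero. Subtracting expectations and putting $y=B-m_r$, we obtain $F_e*y=S(B)+\check R$. Therefore
\[
\sum_{k\le B(t)}v_k-m_r(t)=\check R(t)+\int\big(y(t)-y(t-u)\big)F_e(\mathrm du).
\]
Let $O_l=\sup_{l\le t\le l+1}|y(t)-y(l-)|$. Lemma~\ref{lem:mono} gives $\E O_l^4\le Cn^2$, so $\E\max_{l\le\Gamma}O_l\le C\Gamma^{1/4}\sqrt n$. For $t\le\Gamma$ we have $|y(t)-y(t-u)|\le2(u+2)\max_{l\le\Gamma}O_l$. As $F_e$ has a finite mean, (a) follows from Lemma~\ref{lem:R}.

(b) By (a), $B=m_r+S(B)+o_P(\sigma)$, and $S(B)=O_P(\sigma)$ by \eqref{eq:K}. If either $r$ is balanced or the Brownian limit holds, then $B(t)=nt+O_P(\sigma)$. In that case
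\[
B(t)-nt=(m_r(t)-nt)+S(nt)+o_P(\sigma).
\]
Balance thus implies the Brownian limit. Conversely, suppose that the limit holds and $r$ is deterministic. Then $(m_r(\gamma t)-n\gamma t)/\sigma$ is C-tight. Each limit point is deterministic and is a difference of two centered processes, so it is zero.

(c) Here $\E U(t-r_j)=t$. Write $U(x)=x^++U_0(x)$ with $U_0$ bounded. The centered sum of the $(t-r_j)^+$ is the integral over $[0,t]$ of the centered sum of the $\one\{r_j\le s\}$. Its expected supremum is at most $\int_0^{\gamma T}(n\bar F_e(s))^{1/2}\dd s=o(\sigma)$. On each unit interval, $U_0(t-r_j)$ is a difference of two uniformly bounded nondecreasing processes. By Lemma~\ref{lem:mono}, the centered sum of the $U_0(t-r_j)$ is $O_P(\gamma^{1/4}\sqrt n)=o_P(\sigma)$.
\end{proof}

\end{document}
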